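# A parallelogram and a quadrant: short proofs of the switch-point criteria for the matching distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooks, Hacker, Landi, Mahler and Stephenson gave criteria for discarding candidate switch points in the computation of the matching distance of bi-persistence modules. Their central result characterizes, in three ways, the pairs of segments that no line of positive slope separates. Its proof is a case analysis of several pages. We give a self-contained proof in under a page, by subtracting one segment from the other. The same elementary lemma gives their criterion for separating one point from three. We then derive their remaining criteria, and correct an auxiliary equivalence of which only one direction holds.

## 1. Introduction

The matching distance [3] between two bi-persistence modules is a supremum of weighted bottleneck distances over all lines of positive slope. Kerber, Lesnick and Oudot [4] computed it exactly in polynomial time, and Bjerkevik and Kerber [5] gave a faster algorithm. Bapat et al. [2] described a sufficient finite set of lines in terms of critical values and *switch points*.

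A candidate switch point is computed from four critical values, together with a prescription of the side of the line on which each should lie. Brooks et al. [1] determined which prescriptions, and which candidates, can be realized by a line. Their results are the seven propositions in Section 4 of [1], which we cite in order as Propositions 8–14. None is labelled a theorem. The central one, with by far the longest proof, is Theorem 1 below. We treat all seven.

### Notation

Throughout, a *line* has finite positive slope. It is therefore a set
$$L=\{p\in\mathbb R^2: h_m(p)=q\},\qquad h_m(p)=p_2-mp_1,\qquad m>0 .$$
A point $p$ is *left* of $L$ if $h_m(p)\ge q$, and *right* of $L$ if $h_m(p)\le q$. We add *strictly* when the inequality is strict. Put
$$K=\{d\in\mathbb R^2: d_1\ge0,\ d_2\le 0\},\qquad K^*=K\setminus\{0\}.$$
Thus $a-b\in K$ means that $b_1\le a_1$ and $b_2\ge a_2$. Sums and differences of sets are taken elementwise, and $[u,v]$ is the closed segment from $u$ to $v$. The points $u,v,w,x\in\mathbb R^2$ are arbitrary and may coincide.

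### The results

**Theorem 1** (two against two; [1, Proposition 12]). *Let $Q=[u,v]-K$ and $R=[w,x]+K$. The following are equivalent.*

- (i) *$Q\cap R\ne\emptyset$.*
- (ii) *No line has $u,v$ strictly left and $w,x$ strictly right.*
- (iii) *There are $a\in[u,v]$ and $b\in[w,x]$ with $a-b\in K$.*
- (iv) *One of $w,x$ lies in $Q$, or one of $u,v$ lies in $R$.*

**Theorem 2** (three against one; [1, Proposition 8]). *Let $T=\operatorname{conv}\{u,v,w\}$.*

- (a) *Some line has $u,v,w$ left and $x$ strictly right if and only if $T-x$ misses $K$.*
- (b) *Some line through $x$ has $u,v,w$ left if and only if $T-x$ misses $K^*$.*

Exchanging the two coordinates exchanges left with right, and $K$ with $-K$. This gives the other two parts of Proposition 8. We omit such mirror statements from now on.

### Previous proofs, and what is new

The only earlier proofs I know are those in the appendix of [1]. There, (ii)⇒(iii) is split into four cases according to the signs of the slopes of the two segments. These cases are subdivided by the relative positions of endpoints and by a comparison of the slopes. The implication (i)⇒(iv) needs another case analysis, of the boundaries of $Q$ and $R$. Theorem 2 is proved separately, by rotating lines.

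The contribution here is a simpler proof, based on the parallelogram $P=[u,v]-[w,x]$. Conditions (i)–(iii) each say that $K$ meets $P$. Condition (iv) says that $K$ meets a side of $P$, which is equivalent because $K$ is connected and unbounded. The slopes of the two segments play no role. The one lemma needed also proves both parts of Theorem 2.

The ingredients are classical. Passing to a difference set is standard in convex separation. Lemma 3 is a planar case of the theorems of the alternative of Ville and Stiemke, and its proof is Fourier–Motzkin elimination of one variable (see [7] for background). We prove it in full. No separation theorem, and no result of [1] or [2], is assumed.

## 2. Proofs of Theorems 1 and 2

For every $m>0$, the linear function $h_m$ is negative on $K^*$ and positive on $-K^*$. A vector $d$ outside $K\cup(-K)$ is either *positive* (both coordinates are $>0$) or *negative* (both are $<0$). In both cases it has a slope $s(d)=d_2/d_1>0$, and
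$$h_m(d)=d_1\,\bigl(s(d)-m\bigr).\tag{1}$$

**Lemma 3.** *Let $D\subset\mathbb R^2$ be finite.*

- (a) *Some $m>0$ has $h_m>0$ on $D$ if and only if $\operatorname{conv}D$ misses $K$.*
- (b) *Some $m>0$ has $h_m\ge0$ on $D$ if and only if $\operatorname{conv}D$ misses $K^*$.*

*Proof.* "Only if" holds because $h_m$ is linear, nonpositive on $K$, and negative on $K^*$.

Conversely, assume the disjointness condition. The points of $D$ in $-K$ then satisfy the required inequality for every $m$, and all other points of $D$ are positive or negative. By (1), a positive $d\in D$ requires $m<s(d)$, and a negative $e\in D$ requires $m>s(e)$, with weak inequalities in (b). For any such pair, the segment $[d,e]$ contains a positive multiple of
$$\frac{d}{|d_1|}+\frac{e}{|e_1|}=\bigl(0,\ s(d)-s(e)\bigr).$$
Hence $s(e)<s(d)$ in (a), and $s(e)\le s(d)$ in (b). There are finitely many bounds on $m$, all are positive, and each lower bound is compatible with each upper bound. So a suitable $m>0$ exists. ∎

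**Proof of Theorem 1.** Let $P=[u,v]-[w,x]$. This is a possibly flat parallelogram, the convex hull of its corners
$$D=\{u-w,\ u-x,\ v-x,\ v-w\}.$$
Condition (iii) says that $K$ meets $P$.

*(i)⇔(iii).* Condition (i) says that $a-k=b+k'$ for some $a\in[u,v]$, $b\in[w,x]$ and $k,k'\in K$. This is (iii), since $K+K=K$.

*(ii)⇔(iii).* A line of slope $m$ with $u,v$ strictly left and $w,x$ strictly right exists exactly when
$$\max\{h_m(w),h_m(x)\}<\min\{h_m(u),h_m(v)\},\tag{2}$$
that is, when $h_m>0$ on $D$. Apply Lemma 3(a).

*(iii)⇔(iv).* Condition (iv) says that $K$ meets one of the four sides
$$[u,v]-w,\qquad [u,v]-x,\qquad u-[w,x],\qquad v-[w,x]$$
of $P$, so it implies (iii). Conversely, start at a point of $P\cap K$ and move horizontally to the right as far as $P$ allows. The point reached is still in $K$, and it lies on a side of $P$. (A flat parallelogram is the union of its sides.) ∎

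**Proof of Theorem 2.** Let $D=\{u-x,\ v-x,\ w-x\}$, so that $\operatorname{conv}D=T-x$. A line of slope $m$ as in (a) exists exactly when $h_m>0$ on $D$. One as in (b) exists exactly when $h_m\ge0$ on $D$. Apply Lemma 3. ∎

## 3. The remaining criteria

### 3.1. One formula for the candidates

The *push* of a point $c$ onto $L$ is the least point of $L$ that is $\ge c$ in both coordinates [6]. Its second coordinate is
$$Y(c)=\max\{c_2,\ mc_1+q\}.\tag{3}$$
The first term gives the maximum when $c$ is left of $L$, and the second when $c$ is right of $L$.

Let $p_L(c)$ be the parameter of the push in an increasing affine parametrization of $L$. Then $p_L=\alpha Y+\beta$, where $\alpha>0$ and $\beta$ do not depend on $c$. For $\delta,\eta\in\{1,2\}$, switch points arise from the lines on which
$$\Delta_L=\frac{|p_L(u)-p_L(v)|}{\delta}-\frac{|p_L(w)-p_L(x)|}{\eta}$$
vanishes.

The line $L$ passes through the projective point $\omega=[\omega_0:\omega_1:\omega_2]$ exactly when the linear form $\ell(\omega)=\omega_2-m\omega_1-q\omega_0$ vanishes. Prescribe a side for each $c$ among $u,v,w,x$, and put
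$$\hat c=\begin{cases}(0,0,c_2)&\text{if $c$ is to be left,}\\ (-1,-c_1,0)&\text{if $c$ is to be right,}\end{cases}
\qquad\quad
\omega^\pm=\delta(\hat w-\hat x)\pm\eta(\hat u-\hat v).$$
If $L$ respects the prescription, then $Y(c)=\ell(\hat c)$ by (3). Consequently
$$\Delta_L=0\iff \ell(\omega^+)=0\ \text{ or }\ \ell(\omega^-)=0.\tag{4}$$
This recovers the eight candidate formulas of [2], as listed in [1, Section 3]:

| Left | Right | $\omega^\pm$ |
|---|---|---|
| $u,v,w$ | $x$ | $[\delta:\delta x_1:\delta w_2\pm\eta(u_2-v_2)]$ |
| $x$ | $u,v,w$ | $[\delta:\delta w_1\pm\eta(u_1-v_1):\delta x_2]$ |
| $u,v$ | $w,x$ | $[0:\delta(x_1-w_1):\pm\eta(u_2-v_2)]$ |
| $u,w$ | $v,x$ | $[\delta\pm\eta:\delta x_1\pm\eta v_1:\delta w_2\pm\eta u_2]$ |

If $\omega^+$ or $\omega^-$ is the zero vector, then $\Delta_L$ vanishes on all lines respecting the prescription, and no switch occurs. Below, finite candidates are written in affine coordinates $\omega=(\omega_1,\omega_2)$.

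### 3.2. Which candidates are realized

**Corollary 4** ([1, Proposition 9]). *Let $E$ be the set of lines with $u,v,w$ left and $x$ strictly right, and let $\omega$ be either candidate in the first row. Some line of $E$ passes through $\omega$ if and only if $\omega_2>x_2$ and $T-\omega$ misses $K^*$. Some line of $E$ has $\Delta_L=0$ if and only if at least one of the two candidates passes this test.*

*Proof.* Since $\omega_1=x_1$, the point $x$ is strictly right of a line through $\omega$ exactly when $\omega_2>x_2$. Apply Theorem 2(b) with $\omega$ in place of $x$, and then (4). ∎

**Corollary 5** ([1, Proposition 13]). *Let $E$ be the set of lines with $u,v$ strictly left and $w,x$ strictly right. Assume that $u_2>v_2$ and $w_1>x_1$, which for $L\in E$ means that $p_L(u)>p_L(v)$ and $p_L(w)>p_L(x)$. Some line of $E$ has $\Delta_L=0$ if and only if (2) holds for*
$$m=\frac{\eta(u_2-v_2)}{\delta(w_1-x_1)}.$$

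*Proof.* In the third row, $\omega^+$ is a direction of negative slope, and $\omega^-$ is the direction of slope $m$. By (4), we are asking whether $E$ contains a line of slope $m$. This is (2). ∎

With $v$ and $w$ exchanged, (2) likewise tests a candidate direction of positive slope in the fourth row. Finite candidates in that row are tested as follows.

**Corollary 6** ([1, Proposition 14]). *Let $E$ be the set of lines with $u,w$ strictly left and $v,x$ strictly right, and let $\omega\in\mathbb R^2$. Put*
$$D=\{u-\omega,\ w-\omega,\ \omega-v,\ \omega-x\}.$$

1. *If $D$ meets $K$, no line through $\omega$ is in $E$.*
2. *If $D\subset -K^*$, every line through $\omega$ is in $E$.*
3. *If $D$ misses $K$, the line of slope $m>0$ through $\omega$ is in $E$ exactly when $m<s(d)$ for all positive $d\in D$ and $m>s(e)$ for all negative $e\in D$.*

*Proof.* That line is in $E$ exactly when $h_m>0$ on $D$. Use the signs of $h_m$ on $K$ and $-K^*$, together with (1). ∎

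In the notation of [1], $Q_2=\omega-K$ and $Q_4=\omega+K$. The product $\operatorname{sign}_1(c)\operatorname{sign}_2(c)$ used there is $-1$ when the vector of $D$ belonging to $c$ is positive, and $+1$ when it is negative.

### 3.3. The order of two pushes

**Proposition 7** ([1, Proposition 11]). *Let $z$ be the coordinatewise maximum of $w$ and $x$. If $z=x$, or if $z\notin\{w,x\}$ and $L$ separates $w$ from $z$, then $p_L(x)\ge p_L(w)$. The same holds with $w$ and $x$ exchanged.*

*Proof.* By (3), $Y(z)\ge Y(w)$, so it suffices to show that $Y(x)=Y(z)$. This is clear if $z=x$.

If $z=(x_1,w_2)\notin\{w,x\}$, then $h_m(w)>h_m(z)>h_m(x)$. So $z$ and $x$ are both right of $L$, and $Y(z)=mx_1+q=Y(x)$.

If $z=(w_1,x_2)\notin\{w,x\}$, the inequalities are reversed. So $z$ and $x$ are both left of $L$, and $Y(z)=x_2=Y(x)$. ∎

### 3.4. Superfluous candidates, and a correction

The test CheckPts of [1], applied to $u,v,w,\omega$, is specified to accept exactly when $T-\omega$ misses $K$. Proposition 10 of [1] asserts that $T-\omega$ misses $K^*$ if and only if this test accepts or $\omega\in\partial T$.

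The "if" direction is false. Take
$$u=(0,0),\qquad v=(2,1),\qquad w=(0,2),\qquad \omega=(0,1).$$
Then $\omega\in\partial T$, but $u-\omega=(0,-1)\in K^*$. Only part of the boundary should be allowed.

**Corollary 8** ([1, Proposition 10], corrected). *The set $T-\omega$ misses $K^*$ if and only if either*

- *$T-\omega$ misses $K$, or*
- *$\omega\in T$, and some line through $\omega$ has $u,v,w$ left.*

*In the second case $\omega\in\partial T$. Moreover, either $\omega\in\{u,v,w\}$, or every such line contains two distinct points of $\{u,v,w\}$.*

*Proof.* Since $K=K^*\cup\{0\}$, the equivalence follows from Theorem 2(b). In the second case the line supports $T$ at $\omega$, so $\omega\in\partial T$. Write $\omega$ as a convex combination of $u,v,w$. The affine function $h_m-q$ is nonnegative at these points and zero at $\omega$. So it vanishes at every point that has positive weight, which proves the last claim. ∎

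This includes the "only if" direction of Proposition 10, which is the direction needed for pruning. If CheckPts rejects a realizable candidate, then the candidate is itself a critical value, or its line already passes through two critical values.

## 4. Remarks on the statements in [1]

**Weak sides.** In Propositions 8 and 9 of [1], the hypothesis $2\in A_u\cap A_v\cap A_w$ is read here as "$u,v,w$ are left of the line, possibly on it". This is how the accompanying text and proofs in [1] use it. One cannot also prescribe which of the three points lie on the line, since three non-collinear points never all do. Theorem 2(a) does remain true, with the same proof, if $u,v,w$ are required to be strictly left.

**A misprint.** Proposition 13 of [1] prints the reciprocal of the slope in Corollary 5. Our value agrees with the formula for $\omega$ and with the pseudocode in [1].

**Scope.** This note concerns the mathematical criteria of [1], and does not verify its pseudocode or experiments. The reduction of the matching distance to finitely many lines is a result of [2, 4] and is not used in any proof above.
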